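\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cala}{\mathcal{A}}
\newcommand{\calv}{\mathcal{V}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Invariant forms and the K-theory of crossed products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Kaminker and Tang that the
cyclic classes coming from invariant forms on $U_n$ extend to the K-theory of
the reduced crossed product $C(U_n)\rtimes_r\Gamma$. Restriction to orbits
turns the cocycles into integrals of ordinary differential forms with
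coefficients in a tracial algebra, and the extension then follows from Stokes'
theorem. Neither $n$-traces nor holomorphic functional calculus are used. The
same proof applies to any discrete group acting by orientation preserving
isometries on a closed oriented manifold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We will be concerned with the cyclic cocycles that closed invariant forms on
$U_n$ define on the algebra $C_c^\infty(\Gamma\ltimes U_n)$, where a discrete
group $\Gamma$ acts through a unitary representation. Kaminker and Tang
obtained them from the cyclic cohomology of a Hopf algebroid and proved that
their pairings extend to the K-theory of the reduced $C^*$-algebra,
\cite[Theorem 4.1]{KT}. This is the analytic step in their approach to homotopy
invariance, and it requires no hypothesis on $\Gamma$. Their proof rests on two
theorems from Connes' paper on the transverse fundamental class. A multilinear
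estimate, \cite[Theorem 3.7]{C86}, shows that the cocycles are $n$-traces, and
the extension theorem for $n$-traces, \cite[Theorem 2.7]{C86}, does the rest.

The proof given here needs only the definitions of the K-groups and of the
reduced norm, together with calculus. By restricting to orbits, we regard a
matrix $u$ over the smooth algebra as a smooth function $\hat u$ on $U_n$ with
values in a $C^*$-algebra with a trace. As soon as $u$ is invertible in the
$C^*$-completion, $\hat u$ is pointwise invertible, and so it has classical odd
Chern forms $\tr((\hat u^{-1}d\hat u)^m)$. The invertible matrices form an open
set, so any homotopy can be replaced by a polygon, and Stokes' theorem applies
along each edge. This settles $K_1$. The loop $1-e+ze$ reduces $K_0$ to $K_1$,
so we never have to approximate an idempotent by a smooth idempotent.

The closest earlier work is Connes' note, \cite{C80}, on the Chern character
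for a Lie group acting on a $C^*$-algebra with an invariant trace. Applied to
right translations, it offers another route to the theorem, which we compare
with ours in Remark \ref{rem:connes}. The averaging formula (\ref{eq:average})
below is the differential trace used by Nazaikinskii, Savin and Sternin for
groups of polynomial growth, \cite{NSS}, \cite[Section 2.2]{SS}. Our
coefficient algebra is the $C^*$-version of the one with which Antonini, Azzali
and Skandalis untwist flat unitary bundles, \cite{AAS}. Chern--Weil theory with
coefficients in a tracial algebra is well known, \cite{Sch,AAS}, as are the Bott
loop $1-e+ze$ and its effect on Chern forms. We claim no novelty for these
ingredients, only for the way they are combined, and we prove the few facts
about them that we need.

\section{Cyclic cocycles of invariant forms}

In this section we will fix notation and write out the functionals that are to
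be extended. Throughout, $\Gamma$ is an arbitrary discrete group, possibly
uncountable.

\subsection{Crossed products}
Let $\Gamma$ act on a compact Hausdorff space $Y$. Consider finite sums
$a=\sum_\gamma a_\gamma U_\gamma$ with $a_\gamma\in C(Y)$, multiplied according
to the rule $U_\gamma fU_\gamma^{-1}=f\circ\gamma^{-1}$. Each $y\in Y$ gives a
representation on $\ell^2(\Gamma)$,
\[
\pi_y(fU_\gamma)\delta_\sigma=f(\gamma\sigma y)\,\delta_{\gamma\sigma},
\]
and $C(Y)\rtimes_r\Gamma$ is the completion in the norm $\sup_y\|\pi_y(a)\|$.
If $\phi:Y'\to Y$ is continuous and equivariant, then
$\pi_{y'}(\phi^*a)=\pi_{\phi(y')}(a)$. Hence pull-back of coefficients extends
to a unital $*$-homomorphism
\begin{equation}\label{eq:functor}
\phi^*:C(Y)\rtimes_r\Gamma\longrightarrow C(Y')\rtimes_r\Gamma .
\end{equation}

For a unital $C^*$-algebra $A$ we use the standard descriptions of K-theory.
The group $K_1(A)$ is $\varinjlim_N\pi_0(GL_N(A))$, and $K_0(A)$ is the
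Grothendieck group of homotopy classes of idempotents in $\bigcup_NM_N(A)$. In
both cases addition is given by block sum.

\subsection{The cocycles and their pairings}\label{sec:setting}
Let a compact Lie group $G$ act smoothly on a closed oriented manifold $X$,
preserving the orientation, and let $\Gamma$ act through a homomorphism
$\alpha:\Gamma\to G$. The finite sums $\xi=\sum_\gamma\xi_\gamma U_\gamma$ with
$\xi_\gamma\in\Omega^*(X)$ form a differential graded algebra
$\Omega^*(X)\rtimes\Gamma$, in which
\[
U_\gamma\,\eta\,U_\gamma^{-1}=(\gamma^{-1})^*\eta,\qquad
d(\eta U_\gamma)=(d\eta)U_\gamma .
\]
Its degree zero part $\cala=C_c^\infty(\Gamma\ltimes X)$ is dense in
$A=C(X)\rtimes_r\Gamma$.

Let $\omega$ be a closed $G$-invariant form of degree $\dim X-m$. For $\xi$ of
degree $m$ set
\[
T_\omega(\xi)=\int_X\omega\wedge\xi_{id},
\]
and extend $T_\omega$ to matrices by summing over the diagonal. The cyclic
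cocycle of $\omega$ is
\[
\tau_\omega(a_0,\dots,a_m)=T_\omega(a_0\,da_1\cdots da_m),\qquad a_i\in\cala .
\]

\begin{example}\label{ex:main}
Take $X=G=U_n$, acting by left translation. The formula for $\tau_\omega$ is
then the one that defines the class $\hat\chi(\omega)$ in
\cite[Section 4]{KT}. Thus the group $\hat\chi(H^*(U_n)^{U_n})$ considered
there consists of sums of classes $[\tau_\omega]$.
\end{example}

A cyclic $m$-cocycle $\tau$ pairs with $K_0(\cala)$ if $m$ is even and with
$K_1(\cala)$ if $m$ is odd. By definition, \cite[III.3]{C94}, its values on an
idempotent $e$ and an invertible matrix $u$ are, respectively,
\[
(\tau\#\Tr)(e,\dots,e)\qquad\text{and}\qquad
(\tau\#\Tr)(u^{-1}-1,u-1,\dots,u^{-1}-1,u-1),
\]
up to nonzero constants depending only on $m$. Such constants play no role
here, and we drop them. Since $T_\omega\circ d=0$ by Stokes' theorem, and
$d(u^{-1})=-u^{-1}du\,u^{-1}$, the pairings with $\tau_\omega$ are
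\begin{align}
\langle[e],\tau_\omega\rangle&=T_\omega\big(e\,(de)^m\big),
 && e=e^2\in M_N(\cala),\quad m\text{ even},\label{eq:even}\\
\langle[u],\tau_\omega\rangle&=T_\omega\big((u^{-1}du)^m\big),
 && u\in GL_N(\cala),\quad m\text{ odd}.\label{eq:odd}
\end{align}

\section{Orbit maps and forms with coefficients}

In this section we will move the action of $\Gamma$ off the manifold and into
an algebra of coefficients. Let $\Gamma$ act on $G$ by left translation through
$\alpha$, let $dg$ be the normalized Haar measure, and put
\[
B=C(G)\rtimes_r\Gamma,\qquad
\tr(b)=\int_G\langle\pi_g(b)\delta_{id},\delta_{id}\rangle\,dg .
\]
This functional is bounded, and on finite sums it equals $\int_Gb_{id}\,dg$. It
is a trace because $dg$ is left invariant. We extend it to $M_N(B)$ by summing
over the diagonal.

For a manifold $Y$, let $\Omega^*(Y;B)$ be the algebra of forms which are
locally $\sum_Jb_J(y)\,dy^J$, with $b_J$ a $B$-valued function that is smooth
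in norm. Applying $\tr$ to the coefficients gives a map to $\Omega^*(Y)$ which
commutes with $d$ and vanishes on graded commutators.

For each $x\in X$, the orbit map $G\to X$, $g\mapsto gx$, is
$\Gamma$-equivariant. By (\ref{eq:functor}) it induces a unital
$*$-homomorphism, defined on all of $A$,
\begin{equation}\label{eq:orbit}
A\longrightarrow B,\qquad a\longmapsto\hat a(x).
\end{equation}
We do the same for forms. If $\eta\in\Omega^*(X)$, let $\hat\eta$ be the
$C(G)$-valued form on $X$ whose value at $g\in G$ is $g^*\eta$. For
$\xi\in\Omega^*(X)\rtimes\Gamma$ put
$\hat\xi=\sum_\gamma\widehat{\xi_\gamma}\,U_\gamma$. In degree zero this agrees
with (\ref{eq:orbit}).

\begin{proposition}\label{prop:hat}
The map $\xi\mapsto\hat\xi$ is a homomorphism of differential graded algebras
from $\Omega^*(X)\rtimes\Gamma$ to $\Omega^*(X;B)$, and for $\xi$ of degree $m$,
\[
T_\omega(\xi)=\int_X\omega\wedge\tr\hat\xi .
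\]
\end{proposition}

\begin{proof}
In a chart, the coefficients of $g^*\eta$ are smooth functions of $(g,x)$.
Since $G$ is compact, Taylor's formula in $x$ holds uniformly in $g$. So
$\hat\eta$ is smooth in norm, and its derivatives can be computed for each $g$
separately. Each $g^*$ respects $d$ and wedge products, hence so does
$\eta\mapsto\hat\eta$. The identity
$g^*(\gamma^{-1})^*\eta=(\gamma^{-1}g)^*\eta$ says that $(\gamma^{-1})^*\eta$
is sent to $U_\gamma\hat\eta\,U_\gamma^{-1}$. This proves the first assertion.
For the second, we have
\begin{equation}\label{eq:average}
\tr\hat\xi=\int_Gg^*\xi_{id}\,dg,
\end{equation}
and
$\int_X\omega\wedge g^*\xi_{id}=\int_Xg^*(\omega\wedge\xi_{id})=T_\omega(\xi)$
for every $g\in G$.
\end{proof}

\section{Extension to the reduced crossed product}

We can now prove the main result. The notation is that of Section
\ref{sec:setting}.

\begin{theorem}\label{thm:main}
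Let $\omega$ be a closed $G$-invariant form of degree $\dim X-m$. There is a
homomorphism
\[
\Phi_\omega:K_{m\bmod2}(C(X)\rtimes_r\Gamma)\longrightarrow\C
\]
which is given by (\ref{eq:even}) or (\ref{eq:odd}) on the classes coming from
$C_c^\infty(\Gamma\ltimes X)$. In particular, for any representation
$\alpha:\Gamma\to U_n$, the pairing with each class in
$\hat\chi(H^*(U_n)^{U_n})$ extends from $K_*(C_c^\infty(\Gamma\ltimes U_n))$ to
$K_*(C(U_n)\rtimes_r\Gamma)$.
\end{theorem}

\begin{proof}
(1) \emph{Suppose that $m$ is odd.} Let $\calv_N=M_N(\cala)\cap GL_N(A)$. Note
that the inverse of $u\in\calv_N$ need not have entries in $\cala$. The
function $\hat u:X\to M_N(B)$ is smooth by Proposition \ref{prop:hat}, and its
values are invertible by (\ref{eq:orbit}). Inversion in a Banach algebra is
smooth, so we may define
\begin{equation}\label{eq:I}
I(u)=\int_X\omega\wedge\tr\big((\hat u^{-1}d\hat u)^m\big).
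\end{equation}
If $u\in GL_N(\cala)$, this equals (\ref{eq:odd}), again by Proposition
\ref{prop:hat}.

We first show that $I(u_0)=I(u_1)$ when the segment from $u_0$ to $u_1$ lies in
$\calv_N$. On $[0,1]\times X$ put $v=(1-t)\hat u_0+t\hat u_1$ and
$\theta=v^{-1}dv$. Then $d\theta=-\theta^2$, and since $m$ is odd,
\[
d\tr(\theta^m)=-\tr(\theta^{m+1})=0 .
\]
The last equality holds because moving one factor $\theta$ past the other $m$
changes the sign of the trace. Hence $\omega\wedge\tr(\theta^m)$ is closed on
$[0,1]\times X$, and Stokes' theorem gives $I(u_0)=I(u_1)$.

Since $GL_N(A)$ is open and $M_N(\cala)$ is dense, every path component of
$GL_N(A)$ meets $\calv_N$. Moreover, if a path $c$ in $GL_N(A)$ has its
endpoints in $\calv_N$, then they are joined by a polygon in $\calv_N$. Indeed,
choose $\epsilon>0$ so that the $\epsilon$-neighborhood of the path lies in
$GL_N(A)$, and subdivide so that $\|c(t_{j+1})-c(t_j)\|<\epsilon/2$. Pick
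$u_j\in M_N(\cala)$ within $\epsilon/2$ of $c(t_j)$, keeping the endpoints. The
segment from $u_j$ to $u_{j+1}$ then lies in the $\epsilon$-ball about
$c(t_j)$.

Thus $I$ defines a function on $\pi_0(GL_N(A))$. As
$I(u\oplus u')=I(u)+I(u')$ and $I(1)=0$, it induces the required homomorphism
$\Phi_\omega:K_1(A)\to\C$.

\medskip
(2) \emph{Suppose that $m=2k$.} Let $X'=X\times S^1$, with $G$ acting trivially
on the circle $|z|=1$, and let $A'=C(X')\rtimes_r\Gamma$. The pull-back of
$\omega$ has degree $\dim X'-(2k+1)$, so part (1) provides a homomorphism
$\Phi':K_1(A')\to\C$. By (\ref{eq:functor}) the algebra $A$ maps to $A'$, in
which $z$ is a central unitary. For an idempotent $e\in M_N(A)$ the matrix
$1-e+ze$ has inverse $1-e+z^{-1}e$. This construction respects homotopies and
block sums and sends $0$ to $1$, so it defines a homomorphism
\[
\beta:K_0(A)\longrightarrow K_1(A'),\qquad\beta[e]=[1-e+ze].
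\]

It remains to compute $\Phi'\beta[e]$ when $e\in M_N(\cala)$. Write $q=\hat e$.
The function on $X'$ attached to $1-e+ze$ is $v=1-q+zq$, and
\[
v^{-1}dv=\psi+q\,\frac{dz}{z},\qquad\text{where }\psi=(z-1)\,v^{-1}dq .
\]
Differentiating $q^2=q$ gives $(dq)\,q=(1-q)\,dq$. Therefore
$(dq)\,v^{-1}=z^{-1}v\,dq$, and $\psi^2=z^{-1}(z-1)^2(dq)^2$. By the trace
property,
\[
\tr\big((v^{-1}dv)^{2k+1}\big)=\tr(\psi^{2k+1})
 +(2k+1)\,\tr\big(q\,(dq)^{2k}\big)\wedge\frac{(z-1)^{2k}}{z^k}\,\frac{dz}{z}.
\]
The first term does not contain $dz$, so it contributes nothing to the integral
against $\omega$ over $X'$. Integrating the second term over the circle and
using Proposition \ref{prop:hat}, we get
\[
\Phi'\beta[e]=c_k\int_X\omega\wedge\tr\big(q\,(dq)^{2k}\big)
 =c_k\,T_\omega\big(e\,(de)^{2k}\big),\qquad
c_k=(-1)^k\,2\pi i\,(2k+1)\binom{2k}{k}.
\]
Since $c_k\neq0$, we can take $\Phi_\omega=c_k^{-1}\Phi'\circ\beta$.

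The last assertion of the theorem is the case of Example \ref{ex:main}.
\end{proof}

\begin{remark}\label{rem:connes}
When $X=G$ we have $B=A$, and $\hat a$ is the orbit of $a$ under right
translations. These preserve the trace, so Connes' character
$\operatorname{ch}_{\tr}:K_*(A)\to H^*(G)$ of \cite{C80} is defined, and the
theorem of Kaminker and Tang could also be deduced by comparing $\tau_\omega$
with it. That comparison amounts to Proposition \ref{prop:hat}. One would then
need the construction of the character, which introduces the algebra $A^\infty$
of smooth vectors, uses that every finite projective $A$-module comes from an
essentially unique $A^\infty$-module, develops connections and curvature on
such modules, and reaches $K_1$ from $K_0$ by suspension. Treating $K_1$ first
makes the smooth vectors, the modules and the connections unnecessary. We use
only the map $\beta$, and not Bott periodicity. Nor do we need $G$ to act on
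$A$; for general $X$ the actions of $G$ and $\Gamma$ do not commute.
\end{remark}

\begin{remark}
The theorem covers every action of $\Gamma$ by orientation preserving
isometries of a closed oriented Riemannian manifold, and every closed
$\Gamma$-invariant form $\omega$. Indeed, the isometry group is a compact Lie
group acting smoothly, by the Myers--Steenrod theorem. Let $G$ be the closure
of the image of $\Gamma$; then $\omega$ is $G$-invariant by continuity. The
further variants for almost isometric actions and noncompact manifolds,
mentioned in \cite[Remarks 4.3 and 4.4]{KT}, are not treated here.
\end{remark}

\begin{remark}
Although we did not need it, the $n$-trace estimate proved in
\cite[Section 4]{KT} can be read off from Proposition \ref{prop:hat}. For
$a_i,f_i\in\cala$,
\[
|T_\omega(f_1\,da_1\cdots f_m\,da_m)|
=\Big|\int_X\omega\wedge\tr(\hat f_1\,d\hat a_1\cdots\hat f_m\,d\hat a_m)\Big|
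\leq C_{\omega,a_1,\dots,a_m}\,\|f_1\|_A\cdots\|f_m\|_A,
\]
because $\tr$ is bounded and $\|\hat f_i(x)\|\leq\|f_i\|_A$ for all $x$.
\end{remark}

\section{Concluding remarks}

The extension $\Phi_\omega$ involves no choices. By (\ref{eq:I}) it is the
integral of $\omega$ against a closed form, so it is linear in $\omega$ and
depends only on the de Rham class of $\omega$. Composing with the quotient map
gives an extension to the K-theory of the maximal crossed product as well.
Since $\Gamma$ was arbitrary, the universal case $\Gamma=U_n^\delta$ is
included.

In particular, two classes in $K_*(C_c^\infty(\Gamma\ltimes U_n))$ with the
same image in $K_*(C(U_n)\rtimes_r\Gamma)$ have the same pairing with every
$\tau_\omega$. This is the form in which the theorem is applied to the indices
of leafwise signature operators in \cite[Section 7.1]{KT}.

\end{document}
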